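\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,mathrsfs}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Optimal amplification of geometric scattering by point defects on a curved surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

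\begin{abstract}
A quantum particle confined to an asymptotically flat surface is scattered by its geometry, and first Born calculations indicate that point defects strengthen this effect. We determine how much they can strengthen it. For a weakly curved surface we obtain the scattering amplitude to all orders in the deformation, with the defects in arbitrary positions. We then prove that $N$ defects without gain, lying in a fixed disc with geometric mean spacing $d$, amplify the geometric scattering at wavenumber $k$ by at most $(N!)^2(2/kd)^{2N-2}e^{o(N)}$, whatever their couplings. A ring of identical defects attains this bound up to a factor $e^{o(N)}$. It follows that, at fixed mean spacing, about $\ln(1/\eta)/[2\ln\ln(1/\eta)]$ defects are necessary and sufficient to raise the scattering by a bump of squared slope $\eta\ll1$ to the limit set by flux conservation. The same holds for defects kept on the flat part of the surface, with no condition on their spacing.
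\end{abstract}

\section{Introduction}

The Hamiltonian of a quantum particle confined to a curved surface is not determined by its classical limit. For a scalar particle of mass $m$ on a surface $S\subset\R^3$, the usual quantization schemes lead to
\be
H=-\frac{\hbar^2}{2m}\Delta_g+\frac{\hbar^2}{m}(\lambda_1K+\lambda_2M^2),
\label{H}
\ee
where $\Delta_g$ is the Laplace--Beltrami operator and $K$ and $M$ are the Gaussian and mean curvatures. The schemes disagree on the real coefficients $\lambda_1$ and $\lambda_2$. The thin-layer limit gives $\lambda_1=-\lambda_2=1/2$ \cite{dacosta}, but the outcome depends on how the confinement is realized \cite{kaplan}. Refs.~\cite{pra-1996,pra-2018} propose to measure these coefficients by scattering; see also \cite{meschede}. For a gently curved surface the signal is small, so it is natural to look for ways of amplifying it.

Bui and Mostafazadeh \cite{BM} add to (\ref{H}) the potential $\sum_{j=1}^N\xi_j\delta(\bx-\ba_j)$ of $N$ point defects and treat the geometry in the first Born approximation. They evaluate the amplitude for Gaussian bumps with defects at the peaks or far from them, and conclude from its graphs that defects enhance geometric scattering. Refs.~\cite{BMS,BLM} extend this first-order analysis to line defects. These works leave open how large the enhancement can be, which arrangements maximize it, and whether the approximation survives when it is large.

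The present article answers these questions for point defects. We take $S$ to be the graph of $\sqrt\eta\,h(\bx)$ and place the defects in a fixed disc. We assume that they are passive, i.e., they may absorb but have no gain. Let $\cS_\eta$ be the scattering matrix at wavenumber $k$, so that $\cS_0$ describes the same defects in a plane. We measure geometric scattering by the operator norm $\|\cS_\eta-\cS_0\|$. This is $O(\eta)$ in the absence of defects, and flux conservation limits it to $2$. Our results are as follows.
\begin{enumerate}
\item For arbitrary defect positions the amplitude is given to all orders by (\ref{exact}). Its first-order term, (\ref{first}), remains finite for defects on a slope, where the integral formula of \cite{BM} diverges.
\item For all passive couplings, $\|\cS_\eta-\cS_0\|\le15\,\eta\cA$ whenever $\eta\cA\le1/2$, where
\be
\cA:=(N!)^2\Big(\frac{2}{kL}\Big)^{2N-2}\exp\big(CN^{2/3}\ln 2N\big).
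\label{A}
\ee
Here $L$ is the geometric mean spacing of the defects. If they lie in a flat region, $L$ may instead be taken as their distance from the curved region.
\item A ring of $N$ identical defects, with radius $b$ satisfying $J_0(kb)=0$, attains (\ref{A}) up to a factor $e^{o(N)}$. Its response beyond the Born approximation is given by (\ref{ring}).
\item At fixed $L$, the least number of defects that makes geometric scattering of order one is
\be
N_\star(\eta)=\big[1+o(1)\big]\,\frac{\ln(1/\eta)}{2\ln\ln(1/\eta)}\qquad{\rm as}~~\eta\to0.
\label{Nstar}
\ee
\end{enumerate}
The last two results require the defect-free first Born amplitude not to vanish identically. We show that this is automatic for $\lambda_2\le0$, and that it can fail for at most one energy otherwise.

Several ingredients are known. The reduction of point interactions to a matrix problem is standard \cite{albeverio}, also on manifolds \cite{erman}, and Ref.~\cite{kartal} studies the response of their bound states to a change of metric. Rings of scatterers are familiar as quantum corrals \cite{corral}. Their narrow resonances are studied in \cite{hammer,asenjo,maling}, and Ref.~\cite{marti} finds that for a circular cluster they turn into bound states in the continuum as $N\to\infty$. Long-lived states of point scatterers have been optimized numerically in \cite{schafer}, and over the couplings at fixed positions in \cite{karabash}.

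The main new step is a bound, valid for every configuration, on the near field of $N$ point sources in terms of their far field. Related estimates for Vandermonde matrices \cite{batenkov,kunis} use frequencies that fill an interval or a box, whereas scattering at one energy supplies only a circle. Our proof borrows from Donnelly and Fefferman \cite{DF} the idea of inserting a polynomial with prescribed zeros in a Carleman inequality.

In Sec.~\ref{s2} we construct the Green's function of the surface, and in Sec.~\ref{s3} we add the defects. Sec.~\ref{s4} proves the near-field bound, and Sec.~\ref{s5} derives from it the limit on amplification. Sec.~\ref{s6} shows that this limit is attained. Sec.~\ref{s7} contains our conclusions.

\section{Scattering and Green's function in the absence of defects}
\label{s2}

Let $h\neq0$ be a smooth real function on $\R^2$ that, together with its first and second derivatives $h_i$ and $h_{ij}$, is $O(e^{-\nu|\bx|})$ for some $\nu>0$. This covers any finite sum of Gaussian bumps, overlapping or not. We fix $k>0$ and a disc $|\bx|\le R$ that will contain the defects. The letters $C$ and $c$ denote positive constants that may depend on $h,k,R,\lambda_1,\lambda_2$, but not on $\eta$, $N$, or the positions and couplings of the defects. A dot denotes $\partial_\eta$ at $\eta=0$. We write $H_n$ for $H_n^{(1)}$ and take the properties of Bessel functions from \cite{watson}.

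The metric is $g_{ij}=\delta_{ij}+\eta h_ih_j$, its determinant is $g=1+\eta|\nabla h|^2$, and
\[
K=\frac{\eta\det[h_{ij}]}{g^2},\qquad M^2=\frac{\eta\,(g\nabla^2h-\eta h_ih_jh_{ij})^2}{4g^3}.
\]
With $c^{ij}:=\sqrt g\,g^{ij}$, the Schr\"odinger equation reads $P_\eta\psi=0$, where
\[
P_\eta:=-\partial_ic^{ij}\partial_j+\sqrt g\,(2\lambda_1K+2\lambda_2M^2-k^2)=:P_0+V_\eta,\qquad P_0=-\nabla^2-k^2 .
\]
The coefficients of $V_\eta$ are analytic in $\eta$ near $0$ and are $O(|\eta|e^{-2\nu|\bx|})$. Its derivative $\dot V$ has the symmetric bilinear form
\begin{align}
&Q(u,v):=\int d^2\bx\,\big(\dot c^{ij}\partial_iu\,\partial_jv+Wuv\big),\qquad \dot c^{ij}=\tfrac12|\nabla h|^2\delta_{ij}-h_ih_j,\label{Q}\\
&W:=2\lambda_1\det[h_{ij}]+\tfrac12\lambda_2(\nabla^2h)^2-\tfrac12k^2|\nabla h|^2.\nonumber
\end{align}

Let $G_0(\bx):=\frac i4H_0(k|\bx|)$, $G^{\ba}(\bx):=G_0(\bx-\ba)$, and $\sR_0f:=G_0*f$. Introduce the Banach spaces
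\[
\sY:=\{f:\ e^{\nu|\bx|}f\in L^{3/2}\},\qquad \sX:=\{u:\ e^{-\nu|\bx|}\partial^\alpha u\in L^{3/2}\ {\rm for}\ |\alpha|\le2\}.
\]
By Sobolev's embedding, elements of $\sX$ are continuous, and $\int fu$ is a bounded pairing of $\sY$ with $\sX$. Let $\chi$ be a smooth cutoff equal to $1$ near the origin. Convolution with $\chi G_0$ maps $L^{3/2}$ to $W^{2,3/2}$ by the Calder\'on--Zygmund inequality, and convolution with $(1-\chi)G_0$ maps $L^1$ to $W^{2,\infty}$. Hence $\sR_0:\sY\to\sX$ is bounded. Since $V_\eta:\sX\to\sY$ has norm $O(|\eta|)$, there is an $\eta_0>0$ such that
\[
\sR_\eta:=\sR_0(1+V_\eta\sR_0)^{-1}
\]
is given by a convergent Neumann series and is analytic on a neighborhood of the complex disc $|\eta|\le\eta_0$. We restrict $\eta$ to this disc, taking $\eta_0\sup|\nabla h|^2<1/2$. Like $\sR_0$ and $V_\eta$, the operator $\sR_\eta$ is symmetric for the above pairing.

We call $u$ outgoing if $u=G_0*(P_0u)$ and $P_0u$ is the sum of an element of $\sY$ and a compactly supported distribution. An outgoing solution of $P_\eta u=0$ vanishes. Indeed, it is smooth by ellipticity, so $f:=P_0u$ lies in $\sY$ and satisfies $(1+V_\eta\sR_0)f=0$.

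The scattering solution is therefore $\psi_\eta(\bx;\bk):=e^{i\bk\cdot\bx}-\sR_\eta V_\eta e^{i\bk\cdot\bx}$. With $r:=|\bx|$ and $\bk':=k\bx/r$, we write the asymptotic form of any scattering solution as
\be
e^{i\bk\cdot\bx}+\ff(\bk',\bk)\frac{e^{ikr}}{\sqrt r},\qquad \ff(\bk',\bk)=-\sqrt{\frac{i}{8\pi k}}\;T(\bk',\bk).
\label{asym}
\ee
For the bare surface, $T$ equals $T_\eta^{\rm s}:=\int e^{-i\bk'\cdot\bx}V_\eta\psi_\eta$, so that $\dot T^{\rm s}=Q(e^{-i\bk'\cdot\bx},e^{i\bk\cdot\bx})$. Writing $\sR_\eta f=\sR_0(f-V_\eta\sR_\eta f)$ and using the symmetry of $\sR_\eta$, we also find
\be
(\sR_\eta f)(\bx)\to\sqrt{\frac{i}{8\pi k}}\,\frac{e^{ikr}}{\sqrt r}\int d^2\by\,\psi_\eta(\by;-\bk')f(\by)\qquad{\rm for}~~r\to\infty.
\label{far}
\ee

Next we construct the Green's function. Set
\[
\Lambda(\rho):=-\frac{\ln(k\rho/2)+\gamma}{2\pi},\qquad \rho_\eta(\bx,\ba)^2:=|\bx-\ba|^2+\eta\,[\nabla h(\ba)\cdot(\bx-\ba)]^2,
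\]
where $\gamma$ is Euler's constant. For real $\eta$, $\rho_\eta$ is the geodesic distance up to a factor $1+O(|\bx-\ba|)$. The matrix $[c^{ij}(\ba)]$ has unit determinant and is proportional to $[g_{ij}(\ba)]^{-1}$. Thus $-c^{ij}(\ba)\partial_i\partial_j\Lambda(\rho_\eta)=\delta(\bx-\ba)$, and
\[
P_\eta\big[\chi(\bx-\ba)\Lambda(\rho_\eta)\big]=\delta(\bx-\ba)+f_{\eta,\ba}(\bx),
\]
where $f_{\eta,\ba}$ has compact support and is $O(|\bx-\ba|^{-1})$. By dominated convergence, $f_{\eta,\ba}$ is analytic in $\eta$ and continuous in $(\eta,\ba)$ as an element of $\sY$. The outgoing Green's function is
\[
G_\eta(\bx,\ba):=\chi(\bx-\ba)\Lambda(\rho_\eta)-(\sR_\eta f_{\eta,\ba})(\bx).
\]
Pairing the preceding equation with $\psi_\eta$ gives $\int\psi_\eta f_{\eta,\ba}=-\psi_\eta(\ba)$. So the far field of $G_\eta(\cdot,\ba)$ is (\ref{far}) with the integral replaced by $\psi_\eta(\ba;-\bk')$. Subtracting the case $\eta=0$, we also obtain
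\be
G_\eta(\bx,\ba)=G_0(\bx-\ba)-\frac1{4\pi}\ln\big\{1+\eta\,[\nabla h(\ba)\cdot\bn]^2\big\}+w_\eta(\bx,\ba),\qquad \bn:=\frac{\bx-\ba}{|\bx-\ba|},
\label{Gsplit}
\ee
where $w_\eta$ is jointly continuous, analytic in $\eta$, and zero for $\eta=0$.

Differentiating $G_\eta=G^{\ba}-G_0*(V_\eta G_\eta)$ yields the absolutely convergent integral
\be
\dot G(\bx,\ba)=-Q(G^{\bx},G^{\ba}),\qquad\bx\ne\ba .
\label{Gdot}
\ee
To find $\dot w(\ba,\ba)$, we average (\ref{Gdot}) over the circle $|\bx-\ba|=\epsilon$. By Graf's addition theorem the average of $G^{\bx}(\by)$ is $J_0(k\epsilon)G^{\ba}(\by)$ outside this circle and $\frac i4H_0(k\epsilon)J_0(k|\by-\ba|)$ inside. The interior contributes $O(\epsilon^2\ln^2\epsilon)$ to $Q$, and the average of $(\nabla h\cdot\bn)^2$ is $|\nabla h|^2/2$. Comparison with (\ref{Gsplit}) gives
\be
\dot w(\ba,\ba)=-\,{\rm p.v.}\,Q(G^{\ba},G^{\ba})+\frac{|\nabla h(\ba)|^2}{8\pi},
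\label{wdot}
\ee
where p.v.\ means that a shrinking disc about the singularity is omitted.

\section{Scattering amplitude for defects in arbitrary positions}
\label{s3}

Let the defects have distinct positions $\ba_j$ and renormalized couplings $\tilde\xi_j$, and put $\beta_j:=\hbar^2/2m\tilde\xi_j$. Passivity means ${\rm Im}\,\beta_j\ge0$. A scattering solution is a function $\psi$ such that $\psi-e^{i\bk\cdot\bx}$ is outgoing, $P_\eta\psi=-\sum_jX_j\delta(\bx-\ba_j)$ for some $X\in\C^N$, and
\be
\psi(\bx)=X_j\big[\beta_j-\Lambda(\rho_\eta(\bx,\ba_j))\big]+o(1)\qquad{\rm for}~~\bx\to\ba_j .
\label{bc}
\ee
In a plane this is the renormalization of \cite{BM}. On $S$ it amounts to measuring the cutoff radius along the surface, so the $\beta_j$ do not depend on the coordinates.

By uniqueness of outgoing solutions, $\psi=\psi_\eta-\sum_jX_jG_\eta(\cdot,\ba_j)$. In view of (\ref{Gsplit}) and $G_0(\bx)=\Lambda(|\bx|)+i/4+o(1)$, condition (\ref{bc}) becomes $(\bA_\eta X)_i=\psi_\eta(\ba_i;\bk)$, where
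\[
\bA_\eta:={\rm diag}(\beta_j)+\bG_\eta,\qquad
(\bG_\eta)_{ij}:=\begin{cases}G_\eta(\ba_i,\ba_j)&{\rm for}~i\ne j,\\ i/4+w_\eta(\ba_j,\ba_j)&{\rm for}~i=j.\end{cases}
\]
Whenever $\bA_\eta$ is invertible, the amplitude is therefore given by (\ref{asym}) with
\be
T_\eta(\bk',\bk)=T^{\rm s}_\eta(\bk',\bk)+\sum_{i,j=1}^N\psi_\eta(\ba_i;-\bk')\,(\bA_\eta^{-1})_{ij}\,\psi_\eta(\ba_j;\bk).
\label{exact}
\ee
We verify invertibility each time we use this formula. The series for $T^{\rm s}_\eta$, $\psi_\eta$, and $\bG_\eta$ converge for $|\eta|\le\eta_0$, however many defects there are and however close they lie. By (\ref{Gsplit}) and Cauchy's estimates,
\be
|T^{\rm s}_\eta|+|\psi_\eta(\ba_j;\bk)-e^{i\bk\cdot\ba_j}|+|(\bG_\eta-\bG_0)_{ij}|\le C|\eta|,\qquad |(\bG_\eta-\bG_0-\eta\dot\bG)_{ij}|\le C|\eta|^2 .
\label{entries}
\ee

Let $\Psi_{\bk}:=e^{i\bk\cdot\bx}-\sum_jX_j(\bk)G^{\ba_j}$ be the scattering solution for $\eta=0$. Differentiating (\ref{exact}) and using $\dot\psi(\ba;\bk)=-Q(G^{\ba},e^{i\bk\cdot\bx})$, (\ref{Gdot}), (\ref{wdot}), and the symmetry of $\bA_0$, we find
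\be
\dot T(\bk',\bk)={\rm p.v.}\,Q(\Psi_{-\bk'},\Psi_{\bk})-\frac1{8\pi}\sum_{j=1}^N|\nabla h(\ba_j)|^2X_j(-\bk')X_j(\bk).
\label{first}
\ee
To first order, the formula of \cite{BM} is $\int\Psi_{-\bk'}(\dot V-\frac12|\nabla h|^2P_0)\Psi_{\bk}$. It contains the terms $\frac12|\nabla h(\ba_j)|^2X_j(\bk)\Psi_{-\bk'}(\ba_j)$, which are infinite for a defect on a slope. In the cases evaluated in \cite{BM} the slope at the defects vanishes or is neglected. Eq.~(\ref{first}) needs no such assumption.

Finally, let $\varphi$ and $\varphi'$ be the polar angles of $\bk$ and $\bk'$, and view $T_\eta$ as an integral operator on $L^2(d\varphi/2\pi)$. The scattering matrix is $\cS_\eta:=1-\frac i2T_\eta$, and (\ref{exact}) reads
\be
\cS_\eta=\cS^{\rm s}_\eta-2i\,\tilde F_\eta\,\bA_\eta^{-1}F_\eta,
\label{S}
\ee
where $\cS^{\rm s}_\eta:=1-\frac i2T^{\rm s}_\eta$ and
\[
(F_\eta\alpha)_j:=\frac12\int\frac{d\varphi}{2\pi}\,\psi_\eta(\ba_j;\bk)\alpha(\varphi),\qquad (\tilde F_\eta X)(\varphi'):=\frac12\sum_jX_j\psi_\eta(\ba_j;-\bk').
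\]
In a plane $\tilde F_0=F_0^\dagger$, and the radiative losses are described by the real symmetric matrix
\[
\Gamma:=F_0F_0^\dagger={\rm Im}\,\bG_0,\qquad \Gamma_{ij}=\tfrac14J_0(k|\ba_i-\ba_j|).
\]

\section{Near field of $N$ point sources in a plane}
\label{s4}

For $X\in\C^N$ put $u_X:=\sum_jX_jG^{\ba_j}$ and $\|X\|_\Gamma^2:=X^\dagger\Gamma X$. The latter is proportional to the flux radiated by $u_X$. In this section we prove that, \emph{for all $N\geq1$, all distinct $\ba_j$ with $|\ba_j|\le R$, and all $|\bx|\le2R$,}
\be
|u_X(\bx)|\prod_{l=1}^Nk|\bx-\ba_l|\le B_N\|X\|_\Gamma,\qquad |X_j|\prod_{l\ne j}k|\ba_j-\ba_l|\le B_N\|X\|_\Gamma,
\label{near}
\ee
\emph{where $B_N:=2^NN!\exp(CN^{2/3}\ln2N)$ and $C$ depends only on $kR$.} In particular $\Gamma$ is positive definite.

We set $k=1$ and $u:=u_X$. For $r>R$, Graf's theorem gives
\be
u=\sum_{n\in\mathbb Z}u_nH_n(r)e^{in\phi},\qquad\sum_n|u_n|^2=\tfrac14\|X\|_\Gamma^2,
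\label{modes}
\ee
where $(r,\phi)$ are polar coordinates. The root mean square $\fn(r)$ of $u$ on the circle of radius $r$ satisfies $\fn(r)^2=\sum_n|u_nH_n(r)|^2$. The plan is to bound the near field by $\fn$ at a radius of order $N^{1/3}$, and then to show that the modes with $|n|>N+O(N^{2/3})$ cannot dominate there.

\subsection{Bounds on Hankel functions}

By Nicholson's formula \cite[\S13.73]{watson}, $|H_n(r)|$ decreases with $r$ and increases with $|n|$. So $\fn(r)$ is nonincreasing. We also need
\be
e^{-Cr^2}\le\frac{|H_n(r)|}{(n-1)!\,(2/r)^n}\le e^{Cr^2}\qquad{\rm for}~~r\ge1,\ n\ge1.
\label{hankel}
\ee
The Wronskian identity $|J_nH_{n-1}-J_{n-1}H_n|=2/\pi r$, together with $|H_{n-1}|\le|H_n|$ and $|J_n|\le(r/2)^n/n!$, shows that the ratio in (\ref{hankel}) is at least $1/[\pi(1+r/2)]$. For the upper bound, the recurrence relation shows that $y_n:=H_n(r)(r/2)^n/(n-1)!$ satisfies
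\[
y_{n+1}=y_n-\frac{r^2}{4n(n-1)}\,y_{n-1}\qquad{\rm for}~~n\ge2 .
\]
Hence $|y_n|\le\max(|y_1|,|y_2|)\,e^{r^2/4}\le Cr^2e^{r^2/4}$.

\subsection{Removing the singularities}

Let $\zeta:=x_1+ix_2$ and $\partial:=\partial/\partial\zeta$, regard the positions as complex numbers $a_j$, and set
\[
p(\zeta):=\prod_{j=1}^N(\zeta-a_j),\qquad \Phi:=(v_1,v_2):=\big(p\,\partial u,\ \tfrac12\bar p\,u\big).
\]
The function $G_0+\frac1{2\pi}J_0(r)\ln r$ is smooth. Therefore $\Phi$ is continuous, its gradient has at most logarithmic singularities, and
\be
v_1(a_j)=-X_j\,p'(a_j)/4\pi .
\label{residue}
\ee
Away from the $a_j$ we have $\bar\partial\partial u=-u/4$, so $\bar\partial v_1=-pu/4$ and $\partial v_2=\bar p\,\partial u/2$. Thus
\be
|\bar\partial v_1|=\tfrac12|v_2|,\qquad|\partial v_2|=\tfrac12|v_1|
\label{system}
\ee
almost everywhere. Neither the number nor the positions of the sources appear in (\ref{system}).

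Let $\|f\|_*^2:=\int|f|^2e^{|\zeta|^2}$. Every compactly supported $f\in W^{1,2}$ obeys the Carleman inequalities
\[
\|f\|_*\le\|\bar\partial f\|_*,\qquad\|f\|_*\le\|\partial f\|_* .
\]
To see the first, apply the operator $\mathsf a:=\bar\partial-\zeta/2$ to $e^{|\zeta|^2/2}f$ and use $\mathsf a^\dagger\mathsf a=\mathsf a\mathsf a^\dagger+1$. The second is its complex conjugate.

Now put $s:=\max(N^{1/3},2R+2)$, so that $s^2$ and $N/s$ are $O(N^{2/3})$. Apply these inequalities to $\chi_sv_1$ and $\chi_sv_2$, where the cutoff $\chi_s$ equals $1$ for $r\le2s+1$, vanishes for $r\ge2s+2$, and has $|\nabla\chi_s|\le C$. By (\ref{system}),
\[
\|\chi_s\Phi\|_*\le\tfrac12\|\chi_s\Phi\|_*+\big\||\nabla\chi_s|\,\Phi\big\|_*,
\]
and hence
\[
\|\Phi\|_{L^2(r<2s+1)}\le Ce^{2(s+1)^2}\|\Phi\|_{L^2(2s+1<r<2s+2)} .
\]
The left-hand side controls $\sup_{r\le2s}|\Phi|$ up to an absolute constant. This follows by applying the interior estimates for $\partial$ and $\bar\partial$ to (\ref{system}) twice on unit discs, with $W^{1,2}\subset L^4$ and $W^{1,4}\subset L^\infty$.

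On the annulus, $|p|\le(2s+2+R)^N\le(2s)^Ne^{CN/s}$. There the Caccioppoli inequality bounds the $L^2$ norms of $u$ and $\nabla u$ by $C\|u\|_{L^2(2s<r<2s+3)}\le C\sqrt s\,\fn(2s)$. Altogether,
\be
\sup_{r\le2s}|\Phi|\le e^{CN^{2/3}}(2s)^N\fn(2s).
\label{sup}
\ee

\subsection{Passing to the far field}

On the circle $r=s$ we have $|p|\ge(s-R)^N\ge s^Ne^{-2NR/s}$. Since $|pu|\le2|\Phi|$, (\ref{sup}) implies
\[
\fn(s)\le e^{CN^{2/3}}2^N\fn(2s).
\]
According to (\ref{hankel}), $|H_n(2s)|\le e^{Cs^2}2^{-|n|}|H_n(s)|$ for $n\ne0$. For any integer $n_0\ge1$, it follows that
\[
\sum_{|n|>n_0}|u_nH_n(2s)|^2\le e^{Cs^2}4^{-n_0}\fn(s)^2\le e^{CN^{2/3}}4^{N-n_0}\fn(2s)^2 .
\]
Choose $n_0=N+\lceil C'N^{2/3}\rceil$, with $C'$ so large that the right-hand side is at most $\fn(2s)^2/2$. The remaining modes then carry at least half of $\fn(2s)^2$. By (\ref{modes}) and (\ref{hankel}),
\[
\fn(2s)\le|H_{n_0}(2s)|\,\|X\|_\Gamma\le e^{Cs^2}n_0!\,s^{-N}\|X\|_\Gamma .
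\]
We insert this in (\ref{sup}) and use $n_0!\le N!\,n_0^{\,n_0-N}$. The result is
\[
\sup_{r\le2s}|\Phi|\le2^NN!\exp(CN^{2/3}\ln2N)\|X\|_\Gamma .
\]
In view of the definition of $v_2$ and (\ref{residue}), this proves (\ref{near}).

\section{Upper bound on the amplification of geometric scattering}
\label{s5}

Introduce the normalized quantities
\[
\hat\bA_\eta:=\Gamma^{-1/2}\bA_\eta\Gamma^{-1/2},\qquad \bZ:=\hat\bA_\eta-\hat\bA_0=\Gamma^{-1/2}(\bG_\eta-\bG_0)\Gamma^{-1/2}.
\]
For passive defects, $(\hat\bA_0-\hat\bA_0^\dagger)/2i\ge1$. Hence $\bA_0$ is invertible, and
\be
\|\hat\bA_0^{-1}\|\le1,\qquad\|\Gamma^{-1/2}F_0\|=\|\tilde F_0\Gamma^{-1/2}\|=1 .
\label{flat}
\ee
This is the only place where the couplings enter. We now show, in two settings, that
\be
\|\bZ\|,\quad\|\Gamma^{-1/2}(F_\eta-F_0)\|,\quad\|(\tilde F_\eta-\tilde F_0)\Gamma^{-1/2}\|,\quad\|\cS^{\rm s}_\eta-1\|\ \le\ |\eta|\cA,
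\label{four}
\ee
with $\cA$ given by (\ref{A}). In both settings $L\le2R$, so enlarging $C$ makes $\cA$ exceed any prescribed constant. This takes care of the last norm and allows us to assume $\cA\ge\max(1,1/\eta_0)$.

\subsection{Defects anywhere on the surface}

Define the geometric mean spacing by
\[
d^{\,N-1}:=\min_j\prod_{l\ne j}|\ba_j-\ba_l| .
\]
It is at least the smallest distance between two defects. For $N=1$ it does not enter (\ref{A}). The second inequality in (\ref{near}) gives
\[
\|\Gamma^{-1}\|\le NB_N^2(kd)^{2-2N}.
\]
By (\ref{entries}), $\|\bG_\eta-\bG_0\|\le CN|\eta|$, while $F_\eta-F_0$ and $\tilde F_\eta-\tilde F_0$ have norms at most $C\sqrt N|\eta|$. This proves (\ref{four}) with $L=d$.

\subsection{Distant point defects}

Suppose that $\Omega:={\rm supp}\,h$ lies in the disc $|\bx|\le R$ and that every defect is at a distance of at least $D>0$ from $\Omega$. We impose no condition on their spacing, and let $C$ depend on $D$.

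For $u$ smooth near $\Omega$, put $\cV_\eta u:=(1+V_\eta\sR_0)^{-1}V_\eta u$. This function equals $V_\eta(u-\sR_0\cV_\eta u)$, so it is supported in $\Omega$, and $\|\cV_\eta u\|_{L^1}\le C|\eta|\|u\|_{C^2(\Omega)}$. By uniqueness of outgoing solutions, $G_\eta(\cdot,\ba_j)=G^{\ba_j}-\sR_0\cV_\eta G^{\ba_j}$. Similarly, $\psi_\eta=e^{i\bk\cdot\bx}-\sR_0\cV_\eta e^{i\bk\cdot\bx}$. Since $\nabla h(\ba_j)=0$, we have for all $X,Y\in\C^N$
\be
Y^T(\bG_\eta-\bG_0)X=-\int_\Omega u_Y\,\cV_\eta u_X,\qquad \sum_jY_j\big[\psi_\eta(\ba_j;\bk)-e^{i\bk\cdot\ba_j}\big]=-\int_\Omega u_Y\,\cV_\eta e^{i\bk\cdot\bx}.
\label{distant}
\ee
Within a distance $D/2N$ of $\Omega$ we have $\prod_l|\bx-\ba_l|\ge D^N/2$. The first inequality in (\ref{near}) and interior estimates for the Helmholtz equation then give
\[
\|u_X\|_{C^2(\Omega)}\le CN^2B_N(kD)^{-N}\|X\|_\Gamma .
\]
Substituting this in (\ref{distant}), we obtain (\ref{four}) with $L=D$.

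\subsection{Resulting bound and validity of the Born approximation}

Let $\epsilon:=|\eta|\cA\le1/2$. By (\ref{flat}) and (\ref{four}), $\hat\bA_\eta$ is invertible, with $\|\hat\bA_\eta^{-1}\|\le2$ and $\|\hat\bA_\eta^{-1}-\hat\bA_0^{-1}\|\le2\epsilon$. Changing the three factors in the last term of (\ref{S}) one at a time, we bound $\|\cS_\eta-\cS_0\|$ by $\epsilon+2(3\epsilon+3\epsilon+\epsilon)$. This proves that, \emph{for all passive couplings and with $L=d$ or $L=D$,}
\be
\|\cS_\eta-\cS_0\|\le15\,|\eta|\,\cA\qquad{\rm for}~~|\eta|\cA\le\tfrac12 .
\label{upper}
\ee
The argument applies to complex $\eta$. So the Born series converges for $|\eta|\cA<1/2$, and by Cauchy's estimates the first Born approximation has an error of at most $60(|\eta|\cA)^2$ for $|\eta|\cA\le1/4$.

In particular, a single defect gives only a bounded amplification. So does any fixed number of distant defects, however they are clustered or tuned.

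\section{Configurations that attain the bound}
\label{s6}

\subsection{A ring of identical defects}

Place $N$ defects at the vertices of a regular polygon with center $\bx_0$ and circumradius $b$, where $J_0(kb)=0$, and let $R$ be large enough to contain them. A translation conjugates $\cS_\eta$ by a unitary operator, so we may take $\bx_0$ as the origin and $\ba_j=b\,(\cos\frac{2\pi j}N,\sin\frac{2\pi j}N)$. Give all the defects the real coupling
\[
\beta=\frac14\sum_{l=1}^{N-1}Y_0\Big(2kb\sin\frac{\pi l}N\Big),
\]
and define the real number
\be
q:=\int_{|\bx-\bx_0|<b}d^2\bx\,\big(\dot c^{ij}\partial_iJ\,\partial_jJ+WJ^2\big),\qquad J(\bx):=J_0(k|\bx-\bx_0|).
\label{q}
\ee
We assume $q\ne0$ and justify this in Sec.~\ref{s62}. In this subsection $N\to\infty$, and all estimates are uniform in $0<\eta\le N^{-3N/2}$.

The matrices $\bA_0$ and $\Gamma$ are circulant, with eigenvectors $e_\ell:=N^{-1/2}(e^{2\pi i\ell j/N})_j$. By Graf's theorem, the eigenvalues of $\Gamma$ are
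\[
\Gamma_\ell=\frac N4\sum_{n\equiv\ell\ ({\rm mod}\ N)}J_n(kb)^2 .
\]
Because $J_0(kb)=0$,
\[
\Gamma_0=\tfrac N2J_N(kb)^2\,[1+o(1)]=N^{-2N}e^{O(N)} .
\]
Every other residue class contains an $n$ with $1\le|n|\le N/2$. For $n\ge1$, $J_n$ has no positive zero in common with $J_0$ \cite[\S15.28]{watson}, and $J_n(kb)\sim(kb/2)^n/n!$. Thus $|J_n(kb)|\ge c\,(kb/2)^n/n!$, and
\[
\Gamma_*:=\min_{\ell\not\equiv0}\Gamma_\ell\ge N^{-N}e^{-CN} .
\]
Our choice of $\beta$ makes $\bA_0e_0=i\Gamma_0e_0$. So $\hat\bA_0$ is diagonal in the basis $e_\ell$, with entry $i$ for $\ell=0$ and entries of modulus at least $1$ otherwise.

Put $\tau:=N\eta/\Gamma_0$, $\tau_*:=N\eta/\Gamma_*$, and $\mu:=\min(1,\tau)$. The above estimates show that $\tau_*$, $\tau_*/\tau$, $\eta\tau$, and $\eta/\tau$ all tend to zero. Consequently,
\be
\tau_*,\qquad\frac{\sqrt{\tau\tau_*}}{1+\tau},\qquad\sqrt{\eta\tau},\qquad\eta\qquad\mbox{are all }o(\mu).
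\label{small}
\ee
Split $\C^N$ into the span of $e_0$ and its orthogonal complement, labeled $\perp$. By (\ref{entries}),
\[
\|\bZ_{0\perp}\|+\|\bZ_{\perp0}\|\le C\sqrt{\tau\tau_*},\qquad\|\bZ_{\perp\perp}\|\le C\tau_*,\qquad
Z_{00}=\tau\Big[\frac1{N^2}\sum_{i,j}\dot\bG_{ij}+O(\eta)\Big].
\]

By (\ref{Gsplit}), $\dot G$ is bounded, and continuous off the diagonal. The last sum is therefore a Riemann sum that converges to the average of $\dot G(\bx,\ba)$ over both points on the circle. By (\ref{Gdot}) and Fubini's theorem, this average is $-Q(U,U)$, where $U$ is the average of $G^{\ba}$ over the circle. Fubini's theorem applies because the average of $|\nabla G^{\ba}|$ has only a logarithmic singularity. Outside the circle, $U=\frac i4J_0(kb)H_0(kr)=0$. Inside, $U=\frac i4H_0(kb)J=-\frac14Y_0(kb)J$. Thus $Q(U,U)=Y_0(kb)^2q/16$, and
\be
Z_{00}=t+o(\tau),\qquad t:=-\frac{q\,Y_0(kb)^2}{8}\,\frac{\eta}{J_N(kb)^2} .
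\label{t}
\ee
Note that $t$ is real and $|t|$ is comparable to $\tau$.

For large $N$, the $\perp\perp$ block of $\hat\bA_\eta$ has an inverse of norm at most $2$. Its Schur complement is
\[
i+Z_{00}+O(\tau\tau_*)=t+i+o(\tau),
\]
whose modulus is at least $c(1+\tau)$. So $\hat\bA_\eta$ is invertible. By the block inversion formula, the off-diagonal blocks of its inverse are $O(\sqrt{\tau\tau_*}/(1+\tau))$, and the $\perp\perp$ block differs from that of $\hat\bA_0^{-1}$ by $O(\tau_*)$. In view of (\ref{small}),
\[
\hat\bA_\eta^{-1}-\hat\bA_0^{-1}=\Big(\frac1{t+i}-\frac1i\Big)e_0e_0^\dagger+o(\mu).
\]
The second and third norms in (\ref{four}) are $O(\eta\sqrt{N/\Gamma_0})=O(\sqrt{\eta\tau})$, and the fourth is $O(\eta)$. These too are $o(\mu)$.

Lastly, the Jacobi--Anger expansion gives
\[
(F_0^\dagger e_0)(\varphi)=\frac{\sqrt N}2\sum_{n\in N\mathbb Z}(-i)^nJ_n(kb)e^{in\varphi}.
\]
Up to a phase and an $o(1)$ error, $\Gamma_0^{-1/2}F_0^\dagger e_0$ is therefore the unit vector $\alpha_N(\varphi):=\sqrt2\cos N\varphi$. Substituting these results in (\ref{S}), we conclude that, \emph{in operator norm,}
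\be
\cS_\eta-\cS_0=\frac{2t}{t+i}\,|\alpha_N\rangle\langle\alpha_N|+o\big(\min(1,|t|)\big).
\label{ring}
\ee
In terms of the scattering amplitude, the leading term is
\[
\ff-\ff_0\simeq-i\sqrt{\frac{8i}{\pi k}}\;\frac{t}{t+i}\,\cos N\varphi\,\cos N\varphi' .
\]

For $|t|\le1$, (\ref{t}) and (\ref{ring}) show that $\|\cS_\eta-\cS_0\|/\eta$ is comparable to
\[
J_N(kb)^{-2}\sim(N!)^2(2/kb)^{2N}.
\]
The ring has $d^{\,N-1}=Nb^{N-1}$, so this is $\cA\,e^{o(N)}$ with $L=d$. Hence \emph{no passive configuration in the disc with $d\ge b$ outperforms the ring by more than a factor $e^{o(N)}$.} For $|t|\gtrsim1$ the Born approximation, which replaces $t/(t+i)$ by $-it$, fails. For $|t|\to\infty$ the norm tends to $2$: the bump reverses the sign of the outgoing wave in the channel $\alpha_N$.

\subsection{Nonvanishing of the response, and Gaussian bumps}
\label{s62}

As $b\to\infty$, the integral (\ref{q}) tends to
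\be
Q(J,J)=\int\frac{d\varphi\,d\varphi'}{(2\pi)^2}\,\dot T^{\rm s}(\bk',\bk)\,e^{i(\bk'-\bk)\cdot\bx_0}.
\label{qinf}
\ee
Away from $\bk'=\pm\bk$, the map $(\bk',\bk)\mapsto\bk'-\bk$ is a two-to-one local diffeomorphism. Its preimages are $(\bk',\bk)$ and $(-\bk,-\bk')$, and $\dot T^{\rm s}$ takes the same value at both because $Q$ is symmetric. By uniqueness of the Fourier transform, (\ref{qinf}) vanishes for all $\bx_0$ only if $\dot T^{\rm s}\equiv0$.

Since $\dot c^{ij}$ is traceless and $\det[h_{ij}]$ is a divergence,
\[
\int\frac{d\varphi}{2\pi}\,\dot T^{\rm s}(\bk,\bk)=\int W=\frac{\lambda_2}2\int(\nabla^2h)^2-\frac{k^2}2\int|\nabla h|^2 .
\]
This is negative for $\lambda_2\le0$, and it vanishes for just one $k$ if $\lambda_2>0$. Thus \emph{every non-flat surface has a center $\bx_0$ for which $q\neq0$ at all sufficiently large zeros $kb$ of $J_0$, except possibly at one energy when $\lambda_2>0$.}

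For the Gaussian bump $h=\sigma e^{-r^2/2\sigma^2}$, the defect-free result of \cite{pra-2018,BM} is
\[
\dot T^{\rm s}=\frac\pi2e^{-y}\big[4\lambda_1y-k^2\sigma^2+\lambda_2(y^2+2)\big],\qquad y:=\frac{\sigma^2|\bk'-\bk|^2}4\le k^2\sigma^2 .
\]
For $\lambda_1=-\lambda_2=1/2$, the bracket is at most $y-y^2/2-1\le-1/2$. So in the thin-layer theory a ring concentric with the bump has $q<0$ at every energy, provided that its radius is large enough.

\subsection{Number of defects needed to reach the unitarity limit}

Suppose that $\dot T^{\rm s}\not\equiv0$, and fix a ring of radius $b$ with $q\ne0$ inside the disc $|\bx|\le R$. Fix also $L>0$ and one of the following two classes of passive configurations in this disc.
\begin{enumerate}
\item[(a)] Those with $d\ge L$, where $L\le b$.
\item[(b)] Those at a distance of at least $L$ from ${\rm supp}\,h$. Here ${\rm supp}\,h$ lies in the disc, and $b$ is so large that the ring qualifies.
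\end{enumerate}
Given $0<\Delta<2$, let $N_\star(\eta)$ be the least $N$ for which some configuration in the class has $\|\cS_\eta-\cS_0\|\ge\Delta$.

Let $N$ be the least positive integer with $NJ_N(kb)^2\le\eta$. It tends to infinity as $\eta\to0$. By minimality, $\eta<(N-1)J_{N-1}(kb)^2\le N^{-3N/2}$ for small $\eta$, so (\ref{ring}) applies. Since $|t|\ge cN$, it gives $\|\cS_\eta-\cS_0\|\to2$, and hence $N_\star\le N$. On the other hand, (\ref{upper}) forces $\eta\cA\ge\Delta/15$ for $N_\star$ defects. With Stirling's formula, these two facts give
\be
2N_\star\ln\frac{2N_\star}{ekb}-o(N_\star)\ \le\ \ln\frac1\eta\ \le\ 2N_\star\ln\frac{2N_\star}{ekL}+o(N_\star).
\label{twosided}
\ee
This proves (\ref{Nstar}). Its leading term is independent of the surface, the energy, the curvature coefficients, and $\Delta$. In class (a) with $L=b$, the two sides of (\ref{twosided}) agree up to $o(N_\star)$.

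\subsection{A chain of defects on a slope}

The dependence of (\ref{A}) on $d$ at fixed $N\ge2$ is also optimal. We use the binomial weights of superdirective arrays; the case $N=2$ is a proximity resonance \cite{heller}. Choose $\ba$ inside the disc with $\nabla h(\ba)\ne0$, and for $j=0,\dots,N-1$ put
\[
\ba_j=\ba+j\epsilon\,\frac{\nabla h(\ba)}{|\nabla h(\ba)|},\qquad X_j=(-1)^j\binom{N-1}j,\qquad\beta_j=-\frac{({\rm Re}\,\bG_0\,X)_j}{X_j}.
\]
Then $\bA_0X=i\Gamma X$. The unit vector $\alpha:=F_0^\dagger X/\|X\|_\Gamma$ satisfies $\bA_0^{-1}F_0\alpha=-iX/\|X\|_\Gamma$, so (\ref{S}) gives
\[
\langle\alpha|\dot\cS|\alpha\rangle=-2i\,\frac{X^T\dot\bG X}{\|X\|_\Gamma^2}+O(\|X\|_\Gamma^{-1}).
\]
As $\epsilon\to0$, (\ref{Gsplit}) shows that $\dot\bG_{ij}\to\dot w(\ba,\ba)-(1-\delta_{ij})|\nabla h(\ba)|^2/4\pi$. Because $\sum_jX_j=0$,
\[
X^T\dot\bG X\to\frac{|\nabla h(\ba)|^2}{4\pi}\binom{2N-2}{N-1}.
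\]
Moreover,
\[
\|X\|^2_\Gamma=\frac14\int\frac{d\varphi}{2\pi}\,|1-e^{-ik\epsilon\cos\varphi}|^{2N-2}\sim\frac14\binom{2N-2}{N-1}\Big(\frac{k\epsilon}2\Big)^{2N-2}.
\]
Therefore
\[
\|\dot\cS\|\ge\big[1+o(1)\big]\,\frac2\pi\,|\nabla h(\ba)|^2\Big(\frac2{k\epsilon}\Big)^{2N-2}.
\]
Since $d$ is a fixed multiple of $\epsilon$, the power of $d$ in (\ref{A}) cannot be lowered. Here the signal comes from the stretching of the distances between the defects by the slope, which is absent for defects in a flat region.

\section{Summary and concluding remarks}
\label{s7}

The enhancement of geometric scattering by point defects, observed in \cite{BM} within the first Born approximation, obeys a sharp law. At fixed mean spacing, or at a fixed distance from the curved region, the best amplification available from $N$ passive defects in a given disc is $N^{2N}e^{O(N)}$. The upper bound comes from (\ref{near}), which limits how well $N$ sources can suppress their radiation. A ring whose radius is a Dirichlet resonance radius reaches this limit, because its symmetric mode fills the interior but leaks only through angular momenta of magnitude $N$ and higher. The parameter that controls the Born approximation is then $\eta/J_N(kb)^2$ rather than $\eta$.

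These are statements about ideal defects at one energy. The resonance of the ring has width $\Gamma_0$ in the coupling $\beta$, so exploiting it requires correspondingly precise tuning and low absorption. We have not computed the constant $C$ in (\ref{A}). The exponential factor in $\cA$ is shown to be optimal only for the mean spacings of the rings of Sec.~\ref{s6}. We also do not know whether (\ref{Nstar}) persists when the defects may spread over a region that grows without bound as $\eta\to0$.

\end{document}
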